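\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\grad}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Maximum principles for the Muskat problem around paraboloids\\ and the stability of convex travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the interface between two fluids of different densities and equal viscosities in a porous medium, in the stable case, without surface tension and in any dimension. Every quadratic graph is a travelling wave, and we prove a maximum principle for the $L^2$ distance to it which holds for perturbations of any size. Paraboloids are shown to be asymptotically stable. The perturbation has to be small only in a critical Besov norm, with a threshold that does not depend on the size of the curvature. A radial perturbation can be arbitrarily large if the paraboloid is round and curved enough. We also prove that paraboloids are the only smooth strictly convex travelling graphs, so that all such waves are stable.
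\end{abstract}

\section{Introduction}

The Muskat problem \cite{Muskat} describes the boundary between two incompressible fluids that filter through a porous medium. When the viscosities are equal and the physical constants are normalized, the velocity $v$, the pressure $p$ and the density $\rho$ obey Darcy's law and the conservation of mass:
$$
v=-\grad p-(0,\rho),\qquad \operatorname{div}v=0,\qquad \rho_t+v\cdot\grad\rho=0 .
$$
In the plane the same system governs two fluids in a vertical Hele--Shaw cell \cite{ST}. We take $\rho=\rho_1$ above the graph of a function $f(\cdot,t):\R^d\to\R$ and $\rho=\rho_2$ below it, with no surface tension. The physical cases are $d=1$ and $d=2$. C\'ordoba and Gancedo \cite{CG1} reduced them to the contour equation
\begin{equation}\label{ec}
f_t(x,t)=\frac{\rho_2-\rho_1}{|\Sp^d|}\int_{\R^d}\frac{(\grad f(x,t)-\grad f(y,t))\cdot(x-y)}{[\,|x-y|^2+(f(x,t)-f(y,t))^2]^{(d+1)/2}}\,dy ,
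\end{equation}
which we consider for every $d\geq1$ in the stable case $\rho_2>\rho_1$.

In \cite{CG2} the same authors proved a maximum principle for $\|f\|_{L^\infty}$ and deduced decay towards the flat interface. For $d=1$ they also showed that a slope less than one stays less than one. A maximum principle for $\|f\|_{L^2}$, and global solutions under explicit size conditions, were found in \cite{CCGS,CCGRS}. Global solutions are now known for monotone data \cite{DLL}, for medium slopes \cite{Ca1,Ca2}, and for data that are small in critical spaces \cite{CL,GL,AN,Ng}. These theorems ask the normal of the interface either to lie in a restricted part of the upper hemisphere or to oscillate little in the mean. Some condition is needed, because a graph can turn over in finite time \cite{CCFGL}.

Planes are not the only interfaces that keep their shape. Elliptical bubbles translate \cite{TS}, and so do the paraboloids obtained as their limits. A paraboloid describes the tip of a long finger that is being pulled back by gravity. It lies entirely in the stable regime, but its normal takes every direction of the open upper hemisphere. S\'anchez \cite{Sa1} proved local existence for $d=1$ and $f=x^2+ct+g$ with $g\in H^s(\R)$, $s\geq3$. He also found solutions with quadratic growth that turn over \cite{Sa2}. Non-flat travelling waves are known to be stable in some problems with surface tension \cite{GGHPS} or with an external force \cite{NT}. We are not aware of such a result for \eqref{ec}, nor of a global existence theorem near a paraboloid.

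The difficulty is already visible for $f=x^2$. The dissipation of \eqref{ec} has the coefficient $(1+f_x^2)^{-1}$, which is of order $x^{-2}$. The two sides of the finger interact through a nonlocal term of order $|x|^{-1}$, which has no sign. The argument of \cite{CG2} for the slope does not apply, and the interaction cannot be treated as an error.

In this work we show that every quadratic polynomial $Q$ gives a solution $Q+ct$ (section 2). For $f=Q+ct+g$ we obtain in section 3 the maximum principle
$$
\|g\|_{L^2}(t)\leq\|g_0\|_{L^2},
$$
with no condition on the size of $g$ or on the signature of $Q$. It implies that a global solution with $\grad g$ bounded converges to the wave. In section 4, for $D^2Q$ definite, we get maximum principles for the higher Sobolev norms of $g$. The idea is to describe the interface by its chords. The slope of a chord of a quadratic graph depends on its midpoint and direction but not on its length, and all the integrations by parts can be done in variables on which this slope does not depend.

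The main result is in section 5. If $g_0\in L^2$ is small in the critical space $\dot B^{1+d/2}_{2,1}$, the solution is global and $g\to0$. The threshold is the same for $Q$ and for all its multiples. Moreover, for any radial $g_0\in B^{2+d/2}_{2,1}$ the solution with datum $\frac\lambda2|x|^2+g_0$ is global when $\lambda$ is large. In section 6 we prove that paraboloids are the only smooth strictly convex travelling graphs, by a reduction to the theorem of Eberle, Figalli and Weiss \cite{EFW} on the obstacle problem.

When $D^2Q$ is not definite, and in particular for saddles, we prove the $L^2$ maximum principle and the conditional convergence, but not global existence. We do not settle the general question of whether a bounded slope prevents singularities (see \cite{CGSV}).

\section{Writing the equation in terms of chords}

We rescale time so that $\rho_2-\rho_1=|\Sp^d|$. We write $\langle a\rangle=(1+a^2)^{1/2}$, we denote the $L^2$ product by $(\cdot,\cdot)$, and we set
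$$
\ka(a)=\langle a\rangle^{-d-1},\qquad K(a)=\int_0^a\ka(b)\,db .
$$
The function $K$ is odd and $2K(\infty)|\Sp^{d-1}|=|\Sp^d|$. We will use that
\begin{equation}\label{kappa}
|\ka^{(j)}(a)|\leq C_j\langle a\rangle^{-j}\ka(a),\qquad \ka(a+b)\leq(1+|b|)^{d+1}\ka(a).
\end{equation}

A pair of points $x\neq y$ is described by
$$
m=\frac{x+y}2,\qquad r=|x-y|,\qquad \om=\frac{x-y}{r},\qquad d\nu=dm\,dr\,d\om=r^{1-d}dx\,dy .
$$
For $h\in C^1$ we define the slope of the chord and the error of the trapezoidal rule,
$$
Sh=\frac{h(x)-h(y)}{r},\qquad Eh=\om\cdot(\grad h(x)+\grad h(y))-2Sh=2r\partial_rSh .
$$
The derivative $\partial_r$ is always taken with $m$ and $\om$ fixed. Both $Sh$ and $Eh$ change sign when $x$ and $y$ are exchanged.

Let $Q$ be a quadratic polynomial with Hessian $A\neq0$. Then
\begin{equation}\label{xi}
\xi:=SQ=\om\cdot\grad Q(m)=\om\cdot\grad Q(x)-\tfrac r2\,\om\cdot A\om,\qquad \partial_r\xi=0,\qquad EQ=0 .
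\end{equation}
Let $\X$ be the space of $g\in H^{3/2}(\R^d)\cap C^1(\R^d)$ with bounded gradient, with the norm $\|g\|_{H^{3/2}}+\|\grad g\|_{L^\infty}$. Its elements are bounded. We define
\begin{equation}\label{ML}
\M(g)(x)=\int_{\R^d}\ka(\xi+Sg)\frac{Eg}{r^d}\,dy,\qquad Lg(x)=\int_{\R^d}\ka(\xi)\frac{Eg}{r^d}\,dy .
\end{equation}

\begin{lemma}\label{weak}
For $g\in\X$ the integrals \eqref{ML} converge absolutely for almost every $x$. The maps $\M,L:\X\to L^2$ are Lipschitz on bounded sets. For $h\in L^2$ we have, with absolutely convergent integrals,
\begin{equation}\label{wf}
(h,\M(g))=\int Sh\;r\partial_r\big[K(\xi+Sg)\big]\,d\nu,\qquad (h,Lg)=\int \ka(\xi)\,Sh\;r\partial_rSg\,d\nu .
\end{equation}
\end{lemma}
Proof: We first show that
\begin{equation}\label{abs}
\Big\|\int_{\R^d}\ka(\xi)\frac{|Eg|}{r^d}\,dy\Big\|_{L^2}\leq C\|g\|_{H^{3/2}} .
\end{equation}
For fixed $r$ and $\om$, $Eg$ is an average of differences of translates of $\om\cdot\grad g$, so that $\|Eg\|_{L^2(dx)}\leq Cr^{1/2}\|g\|_{H^{3/2}}$. Minkowski's inequality then bounds the part $r<1$. For $r>1$ we use $|Eg|\leq G(x)+G(y)$ with $G=|\grad g|+2|g|$. By \eqref{xi}, splitting the integral in $r$ at $r=1/|\om\cdot A\om|$,
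\begin{equation}\label{schur}
\sup_x\int_{r>1}\frac{\ka(\xi)}{r^d}\,dy\leq C\int_{\Sp^{d-1}}\Big(1+\log^+\frac1{|\om\cdot A\om|}\Big)d\om<\infty .
\end{equation}
This kernel is symmetric in $x$ and $y$, and Schur's test gives \eqref{abs}.

If $g_1,g_2$ lie in a bounded set of $\X$ and $u=g_1-g_2$, then \eqref{kappa} gives
$$
|\ka(\xi+Sg_1)Eg_1-\ka(\xi+Sg_2)Eg_2|\leq C\ka(\xi)\big(|Eu|+\|\grad u\|_{L^\infty}|Eg_2|\big).
$$
Together with \eqref{abs} this proves the first two statements. Exchanging $x$ and $y$ we get $(h,\M(g))=\frac12\int Sh\,\ka(\xi+Sg)Eg\,d\nu$, which is \eqref{wf} because $\partial_r\xi=0$. The same computation applies to $L$. \fin

Now take $f=Q+g$ with $g\in\X$. The integrand of \eqref{ec} is
$$
\ka(Sf)\frac{Ef}{r^d}-2\ka(Sf)\frac{\om\cdot\grad f(y)-Sf}{r^d}.
$$
Along the ray $y=x-r\om$, with $x$ fixed, we have $r\frac{d}{dr}Sf=\om\cdot\grad f(y)-Sf$. If $\om\cdot A\om\neq0$, the slope $Sf$ goes from $\om\cdot\grad f(x)$ to $-\sgn(\om\cdot A\om)\infty$ along this ray. Since $K$ is odd, the second term integrates in polar coordinates to the constant
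\begin{equation}\label{speed}
c=\frac{\rho_2-\rho_1}{|\Sp^{d-1}|}\int_{\Sp^{d-1}}\sgn(\om\cdot A\om)\,d\om .
\end{equation}
Also $Ef=Eg$. Therefore $f=Q+ct+g$ solves \eqref{ec} if and only if
\begin{equation}\label{ecg}
g_t=\M(g),\qquad g(x,0)=g_0(x).
\end{equation}
In particular $Q+ct$ is a travelling wave. By a solution of \eqref{ecg} on $[0,T)$ we mean a function $g\in C([0,T);\X)\cap C^1([0,T);L^2)$ that satisfies it.

Equation \eqref{ec} is invariant under translations and under $f\mapsto-f$. Hence, whenever $A$ is definite, we may and will assume that
\begin{equation}\label{norm}
Q(x)=\tfrac12\,x\cdot Ax,\qquad A=\lambda A_0,\qquad\lambda>0,\qquad I\leq A_0\leq\Lambda I,
\end{equation}
where $\Lambda$ is the ratio of the extreme eigenvalues of $A$. In this case we put
$$
\A=-\operatorname{div}(A_0^{-1}\grad),\qquad |k|_*^2=k\cdot A_0^{-1}k .
$$
For $j\in\Z$ we call $\Pi_j$ the orthogonal projection of $L^2$ onto the frequencies $|k|_*\leq2^j$. Its range $X_j$ embeds continuously in $\X$.

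\section{Perturbations of any size}

Here $Q$ is any quadratic polynomial with $A\neq0$. We set
$$
\Psi(\xi,a)=\int_0^ab\,\ka(\xi+b)\,db\geq0 .
$$
The following theorem extends the $L^2$ maximum principle of \cite{CCGS,CCGRS}, which corresponds to $Q=0$.

\begin{thm}\label{L2}
Every solution of \eqref{ecg} satisfies
$$
\|g\|^2_{L^2}(t)+2\int_0^t\!\!\int\Psi(\xi,Sg)\,d\nu\,dt'=\|g_0\|_{L^2}^2 .
$$
\end{thm}
Proof: By \eqref{wf} and $\partial_r\xi=0$,
$$
(g,\M(g))=\int r\partial_r\big[\Psi(\xi,Sg)\big]\,dm\,dr\,d\om=-\int\Psi(\xi,Sg)\,d\nu .
$$
There are no boundary terms in $r$, because $0\leq\Psi\leq|Sg|^2\leq C\min(1,r^{-2})$. \fin

The same computation gives, also for complex $h\in\X$,
\begin{equation}\label{diss}
\operatorname{Re}(h,Lh)=-\tfrac12D(h),\qquad D(h):=\int\ka(\xi)|Sh|^2d\nu .
\end{equation}
If $h\in L^2$ and $D(h)=0$, then $h$ is constant and so $h=0$. Before turning to the decay of solutions we consider the linearized equation.

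\begin{lemma}\label{lin}
Let $A$ be definite and $j\in\Z$. Then $L$ maps $X_j$ into itself, and $\|e^{tL}h\|_{L^2}\to0$ as $t\to\infty$ for every $h\in X_j$.
\end{lemma}
Proof: An integration by parts gives $Eh=r\int_0^1(1-2\tau)\,\partial_\om^2h(x-\tau r\om)\,d\tau$. With $a=\om\cdot A\om$, and using the symmetry $(r,\om)\mapsto(-r,-\om)$, we get
$$
Lh(x)=\frac12\int_{\Sp^{d-1}}\int_\R\int_0^1\ka\big(x\cdot A\om-\tfrac{ra}2\big)(1-2\tau)\,\partial_\om^2h(x-\tau r\om)\,d\tau\,dr\,d\om .
$$
Since $\ka\in L^1$, we can insert the Fourier representation of $h\in X_j$. With $b=k\cdot\om$, the mode $e^{ik\cdot x}$ is sent to
$$
-\int_{\Sp^{d-1}}\int_0^1(1-2\tau)\frac{b^2}{a}\,\widehat\ka(\eta)\,e^{ik'\cdot x}\,d\tau\,d\om,\qquad \eta=\frac{2\tau b}a,\qquad k'=k-\eta A\om .
$$
We have $|k'|_*^2=|k|_*^2-4\lambda\tau(1-\tau)b^2/a\leq|k|_*^2$, so $X_j$ is invariant. Changing variables from $(\tau,\om)$ to $k'$, we see that on the Fourier side $L$ is an integral operator on a bounded set, with kernel bounded by $C|k-k'|^{1-d}$. Hence $L$ is compact on $X_j$ and its spectrum is countable.

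By \eqref{diss}, $e^{tL}$ is a contraction and $L^*$ has no eigenvalue in $i\R$. The theorem of Arendt, Batty, Lyubich and V\~u \cite{AB,LV} states that a bounded $C_0$ semigroup tends strongly to zero if the spectrum of its generator meets $i\R$ in a countable set and the adjoint of the generator has no eigenvalue in $i\R$. This gives the result. \fin

\begin{prop}\label{decay}
Let $g$ be a solution of \eqref{ecg} on $[0,\infty)$ with $\sup_t\|\grad g\|_{L^\infty}(t)<\infty$. Then $g(\cdot,t)\to0$ locally uniformly as $t\to\infty$. If $A$ is definite, then $\|g\|_{L^2}(t)+\|g\|_{L^\infty}(t)\to0$.
\end{prop}
Proof: Since $Sg$ is bounded, \eqref{kappa} gives $\ka(\xi)|Sg|^2\leq C\Psi(\xi,Sg)$. By Theorem \ref{L2}, $g$ is bounded in $L^2\cap W^{1,\infty}$ and
\begin{equation}\label{intD}
\int_0^\infty D(g)\,dt<\infty .
\end{equation}
For $h\in C_c^\infty$, \eqref{wf} and \eqref{schur} give $|\frac d{dt}(h,g)|\leq C\int\ka(\xi)|Sh|\,d\nu<\infty$, uniformly in $t$. So any sequence $t_n\to\infty$ has a subsequence along which $g(x,t_n+t)$ converges locally uniformly on $\R^d\times[0,1]$. By Fatou's lemma and \eqref{intD}, the limit is in $L^2$ and has $D=0$ for almost every $t$. It therefore vanishes.

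Let $A$ be definite. Fix $T$ and $j$, and put $u(t)=g(t)-e^{(t-T)L}\Pi_jg(T)$ for $t\geq T$. Using \eqref{wf}, \eqref{diss} and $|r\partial_rSg|\leq2\|\grad g\|_{L^\infty}$, we obtain
\begin{align*}
\frac12\frac d{dt}\|u\|_{L^2}^2&=-\frac12D(u)+\int Su\,\big(\ka(\xi+Sg)-\ka(\xi)\big)\,r\partial_rSg\,d\nu\\
&\leq-\frac12D(u)+CD(u)^{1/2}D(g)^{1/2}\leq CD(g).
\end{align*}
Lemma \ref{lin} then gives
$$
\limsup_{t\to\infty}\|g\|^2_{L^2}(t)\leq\|(1-\Pi_j)g(T)\|_{L^2}^2+C\int_T^\infty D(g)\,dt .
$$
We let $j\to\infty$ and then $T\to\infty$. The convergence in $L^\infty$ follows from the convergence in $L^2$ and the bound on $\grad g$. \fin

\section{Maximum principles for the derivatives}

In this section $A$ is definite, normalized as in \eqref{norm}. The constants depend on $d$, on $\Lambda$ and on an integer $s\geq2$, but not on $\lambda$.

Fix $\om$ and let $a_0=\om\cdot A_0\om$. Complete $e_1=\om/\sqrt{a_0}$ to a basis $e_1,\dots,e_d$ that is orthonormal for the scalar product $A_0$. Then $\A=-\sum_i\partial_{e_i}^2$. We replace the variables $(m,r)$ by $(m_1,\zeta)\in\R\times\R^d$, where
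$$
m=m_1e_1+\zeta_2e_2+\dots+\zeta_de_d,\qquad \zeta_1=\tfrac12\sqrt{a_0}\;r .
$$
The ends of the chord are $m\pm\zeta_1e_1$, and we extend $Sg$ to $\zeta_1<0$ as an even function. These variables have three properties:
\begin{equation}\label{three}
\xi=\lambda\sqrt{a_0}\;m_1,\qquad r\partial_r=\zeta_1\partial_{\zeta_1},\qquad \zeta_1S(\A g)=-\Delta_\zeta(\zeta_1Sg).
\end{equation}
The last one holds because $\zeta_1Sg$ is a constant multiple of $g(m+\zeta_1e_1)-g(m-\zeta_1e_1)$, and on this function $\partial_{\zeta_1}^2$ acts as $\partial_{m_1}^2$ does. Thus $\A$ becomes the Laplacian in variables on which $\xi$ does not depend.

We measure a perturbation $g\in\X$ with the seminorm
$$
[g]=\sup_{\om,\;m_1,\;\zeta\ (\zeta_1\neq0)}\ \frac{|Sg|+|\zeta_1|\,|\grad_\zeta Sg|}{\langle\xi\rangle}.
$$
We have $|Sg|\leq\|\grad g\|_{L^\infty}$ and $\zeta_1\partial_{\zeta_1}Sg=\frac12Eg$, while $\zeta_1\partial_{\zeta_i}Sg=\frac12\sqrt{a_0}\,e_i\cdot(\grad g(x)-\grad g(y))$ for $i\geq2$. So the numerator is at most $C\|\grad g\|_{L^\infty}$, and
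\begin{equation}\label{sa}
[g]\leq C\|\grad g\|_{L^\infty}.
\end{equation}
Suppose that $A=\lambda I$ and that $g\in C^2$ is radial (even, if $d=1$). Then $Sg$ vanishes for all $\zeta$ when $m_1=0$. We apply the bound on the numerator to $\partial_{m_1}Sg=S(\partial_\om g)$ and integrate in $m_1=\xi/\lambda$. This gives
\begin{equation}\label{sb}
[g]\leq C\lambda^{-1}\|\grad^2g\|_{L^\infty}.
\end{equation}

The next theorem says that the $L^2$ distance between two solutions and the norm $\|\A^{s/2}g\|_{L^2}$ do not increase while this seminorm is small.

\begin{thm}\label{Hs}
Let $s\geq2$ be an integer. There is $\delta=\delta(d,\Lambda,s)>0$ such that
\begin{align}
(g_1-g_2,\M(g_1)-\M(g_2))&\leq0&&\mbox{if } g_1,g_2\in\X,\ \ [g_1],[g_2]\leq\delta,\label{contr}\\
(\A^sg,\M(g))&\leq0&&\mbox{if } g\in H^\infty,\ \ [g]\leq\delta.\label{mono}
\end{align}
\end{thm}

The proof needs a weighted product estimate. We obtain it from pointwise interpolation with the maximal function, as in \cite{MS}.

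\begin{lemma}\label{interp}
Let $\theta\in H^\infty(\R^d)$ satisfy $|\theta|+|\zeta_1||\grad\theta|\leq\eta$. Let $q\geq2$, $l\in\{0,1\}$, and $1\leq j_1,\dots,j_q\leq s$ with $j_1+\dots+j_q=s+l$. Then
$$
\Big\|\,|\zeta_1|^l\prod_{i=1}^q|\grad^{j_i}\theta|\,\Big\|_{L^2}\leq C\eta^{q-1}\|\grad^s\theta\|_{L^2}.
$$
\end{lemma}
Proof: We may assume $\theta\not\equiv0$. Fix $\zeta$ with $\zeta_1\neq0$. Let $M>0$ be the Hardy--Littlewood maximal function of $|\grad^s\theta|$ at $\zeta$, and let $T$ be the Taylor polynomial of $\theta$ at $\zeta$ of degree $s-1$. By the integral form of the remainder, the mean of $|\theta-T|$ over $B_R(\zeta)$ is at most $CR^sM$ for every $R>0$.

On the half ball $\{\zeta+z:|z|<R,\ z_1\zeta_1>0\}$ the hypothesis gives $|\theta-\theta(\zeta)|\leq2\eta\min(1,R/|\zeta_1|)$. So we control the mean of $|T-\theta(\zeta)|$ over the half ball. All norms on the polynomials of degree at most $s-1$ are equivalent, and therefore
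$$
R^j|\grad^j\theta(\zeta)|\leq C\big(\eta\min(1,R/|\zeta_1|)+R^sM\big),\qquad1\leq j\leq s-1 .
$$
For $j=s$ this is trivially true. As $s\geq2$, we can choose $R$ with $R^sM=\eta\min(1,R/|\zeta_1|)$. Then $|\grad^j\theta(\zeta)|\leq CR^{s-j}M$, and
$$
|\zeta_1|^l\prod_{i=1}^q|\grad^{j_i}\theta(\zeta)|\leq C\Big(\frac{|\zeta_1|}R\Big)^l(R^sM)^{q-1}M\leq C\eta^{q-1}M .
$$
The maximal theorem in $L^2$ ends the proof. \fin

\noindent Proof of Theorem \ref{Hs}: We take $\delta\leq1/2$. If $|b|\leq\delta\langle\xi\rangle$, then $\langle\xi+b\rangle$ and $\langle\xi\rangle$ are comparable, and
\begin{equation}\label{comp}
\ka(\xi+b)\geq C^{-1}\ka(\xi),\qquad|\ka^{(j)}(\xi+b)|\leq C_j\langle\xi\rangle^{-j}\ka(\xi).
\end{equation}

Let $u=g_1-g_2$ and $w=\int_0^1\ka(\xi+Sg_2+\tau Su)\,d\tau$. By \eqref{wf} and an integration by parts in $r$, justified as in Theorem \ref{L2},
$$
(u,\M(g_1)-\M(g_2))=\int Su\;r\partial_r(w\,Su)\,d\nu=-\frac12\int(w-r\partial_rw)|Su|^2d\nu .
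$$
Since $[g_2+\tau u]\leq\delta$, \eqref{comp} gives $|r\partial_rw|\leq C\delta w$. This proves \eqref{contr}.

For \eqref{mono} we take $h=\A^sg$ in \eqref{wf} and use \eqref{three}. It follows that $(\A^sg,\M(g))$ is the integral in $(\om,m_1)$, with respect to a positive measure, of
$$
I=\int_{\R^d}(-\Delta_\zeta)^s(\zeta_1\theta)\;\partial_1F\,d\zeta,\qquad\theta=Sg,\qquad F=K(\xi+\theta)-K(\xi).
$$
It suffices to show that $I\leq0$ for fixed $\om$ and $m_1$. Now $\xi$ is a constant, and all derivatives are in $\zeta$.

The function $U=\zeta_1\theta$ is in $H^\infty(\R^d)$ because $g$ is. By Minkowski's inequality so is $\theta=\int_0^1(\partial_1U)(\tau\zeta_1,\zeta_2,\dots,\zeta_d)\,d\tau$, and hence so is $F$. This justifies the integrations by parts below. We have $I=\sum_{|\beta|=s}\frac{s!}{\beta!}I_\beta$, with
$$
I_\beta=\int\partial^\beta(\zeta_1\theta)\,\partial_1\partial^\beta F\,d\zeta=\int\partial^\beta\theta\,\big(\zeta_1\partial_1\partial^\beta F-\beta_1\partial^\beta F\big)\,d\zeta .
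$$
By the chain rule,
$$
\zeta_1\partial_1\partial^\beta F-\beta_1\partial^\beta F=\ka(\xi+\theta)\big(\zeta_1\partial_1\partial^\beta\theta-\beta_1\partial^\beta\theta\big)+J_\beta .
$$
Here $J_\beta$ is a finite linear combination of terms
$$
\ka^{(q-1)}(\xi+\theta)\;\zeta_1^l\;\partial^{\gamma_1}\theta\cdots\partial^{\gamma_q}\theta,\qquad q\geq2,\quad l\in\{0,1\},\quad1\leq|\gamma_i|\leq s,\quad\sum_i|\gamma_i|=s+l .
$$
Lemma \ref{interp} with $\eta=\delta\langle\xi\rangle$, and \eqref{comp}, give $\|J_\beta\|_{L^2}\leq C\delta\ka(\xi)\|\grad^s\theta\|_{L^2}$. Integrating by parts once more in $\zeta_1$,
$$
I_\beta=-\int\Big[\big(\beta_1+\tfrac12\big)\ka(\xi+\theta)+\tfrac12\ka'(\xi+\theta)\,\zeta_1\partial_1\theta\Big]|\partial^\beta\theta|^2d\zeta+\int J_\beta\,\partial^\beta\theta\,d\zeta .
$$
We also have $|\ka'(\xi+\theta)\zeta_1\partial_1\theta|\leq C\delta\ka(\xi)$. Summing in $\beta$ we find
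$$
I\leq-(C^{-1}-C\delta)\,\ka(\xi)\|\grad^s\theta\|_{L^2}^2,
$$
which is nonpositive for $\delta$ small. \fin

\section{Global existence and stability}

For $\sigma>0$ and $g\in L^2$ we use the norm
$$
\|g\|_{\dot B^\sigma_{2,1}}=\sum_{j\in\Z}2^{j\sigma}\|(\Pi_j-\Pi_{j-1})g\|_{L^2}.
$$
It is equivalent to the usual one, with constants that depend only on $\sigma$ and $\Lambda$. We write $B^\sigma_{2,1}=L^2\cap\dot B^\sigma_{2,1}$. By Bernstein's inequality the norm with $\sigma=1+d/2$ controls $\|\grad g\|_{L^\infty}$, and the norm with $\sigma=2+d/2$ controls $\|\grad^2g\|_{L^\infty}$. In both cases $B^\sigma_{2,1}\subset\X$. The first exponent is the critical one for the scaling $f\mapsto R^{-1}f(Rx,Rt)$ of \eqref{ec}.

\begin{thm}\label{main}
Let $Q$ be as in \eqref{norm}, let $\sigma\in\{1+d/2,\,2+d/2\}$, and let $s>\sigma$ be an integer. There is $\ep=\ep(d,\Lambda,s)>0$, independent of $\lambda$, with the following property. Suppose that $g_0\in B^\sigma_{2,1}$ and that one of these conditions holds:
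\begin{itemize}
\item[(a)] $\sigma=1+d/2$ and $\|g_0\|_{\dot B^\sigma_{2,1}}\leq\ep$;
\item[(b)] $\sigma=2+d/2$, $Q=\frac\lambda2|x|^2$, $g_0$ is radial and $\|g_0\|_{\dot B^\sigma_{2,1}}\leq\ep\lambda$.
\end{itemize}
Then \eqref{ecg} has a unique solution on $[0,\infty)$, so that $f=Q+ct+g$ is a global solution of \eqref{ec}. It satisfies $g\in C([0,\infty);B^\sigma_{2,1})$ and
$$
\|g\|_{\dot B^\sigma_{2,1}}(t)\leq C\|g_0\|_{\dot B^\sigma_{2,1}},\qquad\lim_{t\to\infty}\big(\|g\|_{L^2}(t)+\|g\|_{\dot B^\sigma_{2,1}}(t)\big)=0,
$$
with $C=C(d,\Lambda,s)$. The $L^2$ distance between two such solutions is nonincreasing. If in addition $g_0\in H^s$, then $\|\A^{s/2}g\|_{L^2}(t)\leq\|\A^{s/2}g_0\|_{L^2}$.
\end{thm}

The amplitude of $g_0$ is not restricted in (a). In (b) its slope is not restricted either, since any radial $g_0\in B^{2+d/2}_{2,1}$ is admissible for $\lambda$ large.

\medskip
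\noindent Proof: Fix $n\in\Z$. For each integer $j\leq n$ we solve in $X_n$ the ordinary differential equation
$$
\partial_tg^j=\Pi_n\M(g^j),\qquad g^j(0)=\Pi_jg_0 .
$$
Its right side is Lipschitz on bounded sets by Lemma \ref{weak}. The computation in Theorem \ref{L2} gives $\|g^j\|_{L^2}\leq\|g_0\|_{L^2}$. So $g^j$ is global, and $\partial_tg^j$ is bounded in $X_n$ uniformly in $j$ and $t$. By \eqref{sa} the function $\phi(t)=\sup_{j\leq n}[g^j(t)]$ is then continuous. In case (b) every $g^j$ is radial, by uniqueness.

Suppose that $\phi\leq\delta$ on $[0,T]$. For $i\leq j\leq n$ and $t\leq T$, Theorem \ref{Hs} gives
$$
\|g^j-g^i\|_{L^2}\leq\|(\Pi_j-\Pi_i)g_0\|_{L^2},\qquad\|\A^{s/2}g^i\|_{L^2}\leq\|\A^{s/2}\Pi_ig_0\|_{L^2}.
$$
We interpolate between these bounds, following Tartar \cite{Ta} and Bona and Smith \cite{BS}. Given $l\in\Z$ we take $i=\min(j,l)$ and obtain
\begin{align*}
\|(\Pi_l-\Pi_{l-1})g^j\|_{L^2}&\leq\|g^j-g^i\|_{L^2}+2^{-(l-1)s}\|\A^{s/2}g^i\|_{L^2}\\
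&\leq\|(1-\Pi_l)g_0\|_{L^2}+2^{-(l-1)s}\|\A^{s/2}\Pi_lg_0\|_{L^2}.
\end{align*}
Let $b_k=2^{k\sigma}\|(\Pi_k-\Pi_{k-1})g_0\|_{L^2}$. Both $\sigma$ and $s-\sigma$ are at least $1/2$, and so
\begin{equation}\label{env}
2^{l\sigma}\|(\Pi_l-\Pi_{l-1})g^j\|_{L^2}(t)\leq c_l:=C\sum_{k\in\Z}2^{-|k-l|/2}b_k,\qquad\sum_lc_l\leq C\|g_0\|_{\dot B^\sigma_{2,1}}.
\end{equation}
Using \eqref{sa} in case (a) and \eqref{sb} in case (b), we get $\phi\leq C\ep$ on $[0,T]$. At $t=0$ this bound holds with no assumption on $\phi$. We fix $\ep$ with $C\ep\leq\delta/2$. By continuity, $\phi\leq\delta/2$ and \eqref{env} hold for all $t\geq0$.

Let $g_n$ be the function $g^n$ built with the projection $\Pi_n$. By \eqref{env} and the $L^2$ bound, $g_n$ is bounded in $\X$ and $\M(g_n)$ is bounded in $L^2$, uniformly in $n$ and $t$. For $n'>n$, \eqref{contr} gives
\begin{align*}
\frac12\frac d{dt}\|g_{n'}-g_n\|_{L^2}^2&=(g_{n'}-g_n,\M(g_{n'})-\M(g_n))+((1-\Pi_n)g_{n'},\M(g_n))\\
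&\leq C(g_0,Q)\,2^{-n\sigma}.
\end{align*}
So $g_n$ converges in $C([0,T];L^2)$ for every $T$, and by \eqref{env} it also converges in $C([0,T];B^\sigma_{2,1})$. By Lemma \ref{weak} the limit $g$ solves \eqref{ecg}. It inherits \eqref{env}, the bound $[g]\leq\delta/2$ and, if $g_0\in H^s$, the bound on $\A^{s/2}g$. The contraction in $L^2$ follows from \eqref{contr}.

Let $\tilde g$ be any solution that agrees with $g$ at a time $t_0$. By \eqref{sa} and the continuity of $\tilde g$ in $\X$, we have $[\tilde g]\leq\delta$ for a short time after $t_0$, and there \eqref{contr} gives $\tilde g=g$. This proves uniqueness.

Finally, $\grad g$ is bounded, so $\|g\|_{L^2}(t)\to0$ by Proposition \ref{decay}. Then \eqref{env} and dominated convergence give $\|g\|_{\dot B^\sigma_{2,1}}(t)\to0$. \fin

\section{Convex travelling waves}

We now show that Theorem \ref{main} applies to every smooth strictly convex travelling graph. The concave case follows by changing $f$ to $-f$. For convex $f$ the integrand of \eqref{ec} is nonnegative, so the equation has a meaning with no growth condition.

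\begin{thm}\label{rigid}
Let $f\in C^\infty(\R^d)$ be a convex function whose graph contains no straight line. Suppose that $f(x-tw)+ct$ solves \eqref{ec} for some $w\in\R^d$ and $c\in\R$. Then $f$ is a quadratic polynomial with positive definite Hessian, $w=0$ and $c=\rho_2-\rho_1$.
\end{thm}

We will show that the fluid inside the finger moves as a rigid body. After that we use two known results in $\R^{d+1}$.
\begin{itemize}
\item[(i)] If $P\in H^1_{loc}$ is continuous, its positive and negative parts are subharmonic, and $P(z)=o(|z|)$ at infinity, then $P$ does not change sign. This follows from the monotonicity formula of \cite{ACF}; see \cite[section 2]{EFW}.
\item[(ii)] If $U\geq0$ solves $\Delta U=\chi_{\{U>0\}}$ in the whole space and $\{U=0\}$ has nonempty interior, then $\{U=0\}$ is a half-space, an ellipsoid, a paraboloid, or a cylinder over an ellipsoid or a paraboloid \cite[Theorem 1.1]{EFW}.
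\end{itemize}
Let $\Omega\subset\R^{d+1}$ be the open region above the graph. It is convex and contains no line. Hence the linear functions $\ell$ that satisfy $\ell(z)\geq\alpha|z|-C$ on $\Omega$, for some $\alpha>0$ and some $C$, form a nonempty open set. We call them coercive. The next lemma adapts an argument for harmonic functions of linear growth from \cite{CCM}.

\begin{lemma}\label{liou}
If $h\in C^\infty(\overline\Omega)$ is harmonic, has zero normal derivative on $\partial\Omega$ and satisfies $|h(z)|\leq C(1+|z|)$, then $h$ is constant.
\end{lemma}
Proof: Assume $0\in\partial\Omega$ and write $\Omega_R=\Omega\cap B_R$. Let $n$ be the outer normal, and let $\avg$ denote the mean value. By convexity, Lebesgue measure on $\Omega$ is doubling and the Poincar\'e inequality holds on its balls, with dimensional constants. Therefore Moser's local maximum principle and weak Harnack inequality hold at all scales for subsolutions and supersolutions of the Neumann problem (see \cite{SC,BB}).

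The function $W=|\grad h|^2$ satisfies $\Delta W=2|\grad^2h|^2$. On $\partial\Omega$ we have $\partial_nW=-2\,\mathrm{II}(\grad h,\grad h)\leq0$, where $\mathrm{II}$ is the second fundamental form. So $W$ is a subsolution. By Caccioppoli's inequality,
$$
\sup_{\Omega_R}W\leq C\avg_{\Omega_{2R}}W\leq CR^{-2}\avg_{\Omega_{4R}}h^2\leq C\qquad\mbox{for }R\geq1 .
$$
Let $M=\sup_\Omega W$. The weak Harnack inequality gives $\avg_{\Omega_R}(M-W)\leq C\inf_{\Omega_R}(M-W)\to0$ as $R\to\infty$.

Take a radially decreasing cutoff $\chi$, equal to one on $B_R$ and supported in $B_{2R}$. Then $\partial_n\chi\leq0$, because $z\cdot n\geq0$ on $\partial\Omega$. By Green's formula,
$$
2\int_\Omega\chi|\grad^2h|^2\leq\int_\Omega\grad\chi\cdot\grad(M-W)\leq\frac C{R^2}\int_{\Omega_{2R}}(M-W).
$$
Let $v_R=\avg_{\Omega_R}\grad h$. The Poincar\'e inequality now gives $\avg_{\Omega_R}|\grad h-v_R|^2\to0$, and hence $|v_R|^2\to M$.

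Let $\ell$ be coercive. For $R$ large the set $V=\Omega\cap\{\ell<\alpha R/2\}$ is contained in $\Omega_R$. It contains $\Omega_{\alpha R/(2|\grad\ell|)}$, so its measure is comparable to that of $\Omega_R$. Testing the Neumann problem with $(\alpha R/2-\ell)^+$ we find $\int_V\grad h\cdot\grad\ell=0$. Thus $v_R\cdot\grad\ell\to0$ for an open set of $\ell$. We conclude that $v_R\to0$ and $M=0$. \fin

\noindent Proof of Theorem \ref{rigid}: Let $\mu$ be the image of Lebesgue measure under $y\mapsto(y,f(y))$, and let $N=(-\grad f,1)$. We split the integrand of \eqref{ec} into the two nonnegative terms
$$
\ka(Sf)\frac{\om\cdot\grad f(x)-Sf}{r^d}+\ka(Sf)\frac{Sf-\om\cdot\grad f(y)}{r^d}.
$$
As in section 2, the second term integrates to $-\int K(\lim_{r\to\infty}Sf)\,d\om$. This does not depend on $x$, since a convex function has the same asymptotic slope on parallel rays. The left side of \eqref{ec} is $(w,c)\cdot N$. So there is a constant vector $e'\in\R^{d+1}$ with
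\begin{equation}\label{tw}
\int\frac{(z'-z)\cdot N(z)}{|z-z'|^{d+1}}\,d\mu(z')=e'\cdot N(z)\qquad\mbox{for all }z\in\partial\Omega .
\end{equation}

We place the origin at a point where a coercive linear function attains its minimum over $\overline\Omega$. Then $z'\cdot N(0)$ is itself coercive, and the finiteness of \eqref{tw} at $z=0$ gives
\begin{equation}\label{thin}
\int(1+|z'|)^{-d}\,d\mu(z')<\infty,\qquad\mbox{hence}\qquad\mu(B_R)=o(R^d).
\end{equation}
Let $Y_R=\{y:(y,f(y))\in B_{4R}\}$. Comparing $Y_R$ with a ball of the same measure,
\begin{equation}\label{rear}
\sup_x\int_{Y_R}|x-y|^{1/2-d}\,dy\leq C\mu(B_{4R})^{1/(2d)}=o(R^{1/2}).
\end{equation}

Let $G$ be the fundamental solution of the Laplacian in $\R^{d+1}$, and put
$$
P(z)=\int\big(G(z-z')-G(z')\big)\,d\mu(z').
$$
Take $|z|\leq R$. For $|z'|\geq4R$ the integrand is bounded by $CR|z'|^{-d}$. For $|z'|<4R$ it is bounded by $CR^{1/2}(|z-z'|^{1/2-d}+|z'|^{1/2-d})$. By \eqref{thin} and \eqref{rear}, $P$ is well defined and $P(z)=o(|z|)$.

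As a single layer potential, $P$ is continuous, harmonic off $\partial\Omega$ and smooth up to $\partial\Omega$ from each side. By the jump relations and \eqref{tw}, the limits from above and from below are
\begin{equation}\label{jump}
\grad P\cdot N=\pm\frac12-\frac{e'\cdot N}{|\Sp^d|}.
\end{equation}
The last component of $N$ is $1$, so the limit from above equals $e\cdot N$ for a constant vector $e$. Lemma \ref{liou} applied to $P-e\cdot z$ shows that $\grad P=e$ in $\Omega$.

Next we check that $e=0$. We average $|\grad P(z)|\leq C\int|z-z'|^{-d}d\mu(z')$ over the points $z=(0,\tau)\in\Omega$ with $R<\tau<2R$. The part $|z'|\geq4R$ is $o(1)$ by \eqref{thin}. In the other part we use $|z-z'|^{-d}\leq|y|^{1/2-d}|\tau-f(y)|^{-1/2}$ and \eqref{rear}:
$$
|e|\leq o(1)+CR^{-1/2}\int_{Y_R}|y|^{1/2-d}\,dy=o(1).
$$
So $e=0$, and $P=P(0)=0$ on $\overline\Omega$. By \eqref{jump}, $\grad P\cdot N=-1$ from below, so $P>0$ just under the graph. The function $P$ is harmonic wherever it does not vanish, so its positive and negative parts are subharmonic. By (i) and the strong maximum principle, $P>0$ in the whole region under the graph.

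Finally we define
$$
U(x,\tau)=\int_\tau^\infty P(x,\tau')\,d\tau' .
$$
This function is nonnegative and $C^{1,1}_{loc}$, and it vanishes exactly on $\overline\Omega$. Under the graph the integral ends at $\tau'=f(x)$. There, using $\Delta P=0$ and $P(x,f(x))=0$,
$$
\Delta U=\big(\grad f\cdot\grad_xP-\partial_\tau P\big)(x,f(x))=-\grad P\cdot N=1 .
$$
Thus $\Delta U=\chi_{\{U>0\}}$. The set $\overline\Omega$ is unbounded and contains no line, so by (ii) it is a paraboloid. It contains a vertical ray, so its axis is vertical, and $f$ is a quadratic polynomial with positive definite Hessian. By \eqref{speed} we have $c-w\cdot\grad f=\rho_2-\rho_1$ at every point, which gives $w=0$ and $c=\rho_2-\rho_1$. \fin

\end{document}
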